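\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{hyp}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb P}\def\E{\mathbb E}\def\R{\mathbb R}
\def\F{\mathcal F}\def\G{\mathcal G}\def\Co{\mathcal C}\def\Lo{\mathcal L}
\def\eps{\varepsilon}\def\ind{\mathbf 1}

\title{\bf Genealogy and neutral diversity under eco-evolutionary feedbacks when adaptive mutations are frequent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the genealogy of an asexual population in which a quantitative trait mutates frequently, with small effects, and acts on births, deaths and competition. The carrying capacity $K$ tends to infinity and time is measured in units of $\log K$. This is the Hamilton--Jacobi regime of adaptive dynamics, where evolution does not split into selective sweeps. For general smooth rates and competition kernels, under a concavity condition that keeps the resident population monomorphic, we prove that the genealogy of a sample converges to a Bolthausen--Sznitman coalescent run with a deterministic clock. The clock comes from a variational problem. The ancestral trait maximizes a growth functional under a non-extinction constraint, and the clock is the logarithm of the accumulated Lagrange multiplier of this constraint. We deduce the limiting distribution of a linked neutral marker. The proof rests on a martingale identity along ancestral lineages and on the switching of lineages that meet. It requires neither stationarity nor stability of the ecological dynamics at the scale of its fluctuations.
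\end{abstract}

\section{Introduction}

Neutral variation is the main record that a population keeps of its past adaptation. To read this record one must know the genealogy that adaptation produces. The question is delicate when the evolving trait takes part in ecological interactions, because the strength of selection and the size of the population are then outcomes of the evolutionary process.

Billiard, Ferri\`ere, M\'el\'eard and Tran \cite{BFMT} answered it when adaptive mutations are very rare. Each successful mutant erases the diversity at a linked marker, and a Fleming--Viot diffusion rebuilds it until the next substitution. Smadi \cite{Sm} studied a sweep with recombination in the same ecological setting, and Lepers et al.\ \cite{Le} used the associated coalescent for inference. These works treat one adaptive mutation at a time.

In large microbial or viral populations, many adaptive mutations compete at all times. Brunet et al.\ \cite{BDMM}, Neher and Hallatschek \cite{NH} and Desai et al.\ \cite{DWF} predicted that the genealogy is then the coalescent of Bolthausen and Sznitman \cite{BS}, and \cite{NH} proposed it as a generic model of rapid adaptation. This was proved by Berestycki, Berestycki and Schweinsberg \cite{BBS} for branching Brownian motion with absorption, and by Schweinsberg \cite{Sc} for a population of fixed size with mutations of equal effect. Roberts and Schweinsberg \cite{RS} analysed branching Brownian motion with a linear growth rate and left its genealogy open. None of these models has ecological feedback on the selection gradient.

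On the ecological side, frequent small mutations lead to the Hamilton--Jacobi equations of Diekmann et al.\ \cite{DJMP}; see Lorz et al.\ \cite{LMP} for the concave case. Champagnat et al.\ \cite{CMMT1,CMMT2} derived such equations from individual-based models without competition. In \cite{CMMT2}, as in Berestycki et al.\ \cite{BBHHR} and Mallein \cite{Ma}, the extinction of small subpopulations appears as a constraint in a variational problem. Single ancestral lineages were described by Calvez et al.\ \cite{CHMT} and Forien et al.\ \cite{FGP}, and Hall et al.\ \cite{HFOC} argue that in a finite population they lead to the tip of the trait distribution. These works do not give the law by which lineages merge.

Our aim is to find this law for the birth and death model with competition of \cite{BFMT}, in the Hamilton--Jacobi regime. We prove that the limit is the Bolthausen--Sznitman coalescent, and that the whole feedback loop acts on it through a single nondecreasing function $\Theta$, its clock. If $\gamma(t)$ is the ancestral trait, $z(t)$ the resident trait and $f$ the invasion fitness, then
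\[
\dot\gamma\,d\Theta=d\dot\gamma+\partial_1f(\gamma;z)\,dt .
\]
Lineages thus merge at the rate at which the ancestral path departs from the Euler--Lagrange equation of the infinite population. To our knowledge this is the first convergence theorem for genealogies in this regime with trait-dependent competition.

There are two difficulties. First, mergers are caused by single individuals at the tip, whereas the variational problem only gives population sizes up to factors $K^{o(1)}$. We bridge this gap with an exact identity obtained by translating the trait. It plays the role that the Ghirlanda--Guerra identities \cite{GG} have in the work of Bovier and Kurkova \cite{BK} on random energy models, which suggested our approach. Second, each accident at the tip later changes the environment, and hence the choice of ancestors. This feedback is delayed, a fact also used in \cite{Sc}. We remove it by the path switching of Karlin and McGregor \cite{KM}, which remains an exact symmetry in the presence of competition.

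Section~\ref{s:model} presents the model. Section~\ref{s:res} contains the main theorem, examples and the consequence for a neutral marker. The proof occupies Section~\ref{s:proof}. The first order behaviour of the trait distribution is established in the appendix.

\section{The stochastic model}\label{s:model}

Each individual has a trait $x\in\R$ and a neutral marker $v$ in a compact metric space $\mathcal U$. Let $K$ be a large integer and $L=\log K$. At time $s$ we denote by $X^K_s=K^{-1}\sum_i\delta_{x_i}$ the trait measure, by $\pi^K_s$ the empirical probability distribution of the markers, and by $\F_s$ the history of the population.

\begin{hyp}\label{h:model}\leavevmode
\begin{itemize}
\item An individual with trait $x$ gives birth at rate $b(x)$ and dies at rate $d(x)+\int\Co(x,x')X^K_s(dx')$. The functions $b,d,\Co$ are bounded with three bounded derivatives, $\inf b>0$, $d\ge0$ and $\inf\Co>0$.
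\item The trait is inherited at birth. Along lineages, traits perform independent Brownian motions with variance $L^{-2}$ per unit time.
\item The marker of a newborn mutates with probability $q_K\to0$, according to a kernel $G_K$. We assume that $Lq_K(G_K\phi-\phi)\to\mathcal A\phi$ uniformly, for $\phi$ in a core of a Feller generator $\mathcal A$.
\item Put $g=b-d$ and $\widehat n_x=g(x)/\Co(x,x)$. Initially there are $N_0$ individuals, with $N_0/K\to\widehat n_0>0$. They have trait $0$ and independent markers of law $\pi_0$.
\end{itemize}
\end{hyp}

The growth rate of trait $x$ in the population $X$ is $r(x,X)=g(x)-\int\Co(x,x')X(dx')$.

\begin{rem}
The ecology of \cite{BFMT} is the case $\Co(x,x')=\eta(x)C(x-x')$. Brownian motion is the usual description of frequent small mutations \cite{NH,RS,CHMT}, and the scaling is that of \cite{CMMT1,CMMT2}.
\end{rem}

Real time is written $s=tL$, where $t$ is evolutionary time. We call $y=Lx$ the \emph{position} of an individual, so that positions are standard Brownian motions. A birth replaces one individual by two. A \emph{family at time $s$} is the set of descendants of one individual alive at time $s$.

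\section{Convergence to a time-changed Bolthausen--Sznitman coalescent}\label{s:res}

We fix $T>0$ and sample the population at time $TL$.

\subsection{Invasion fitness and optimal paths}

The invasion fitness of $x$ in a resident population of trait $z$ is $f(x;z)=g(x)-\Co(x,z)\widehat n_z$. The following condition takes the place of ``invasion implies fixation''.

\begin{hyp}\label{h:conc}
There are $J=[-R,R]$ and $\bar n$ such that, with $\bar g=\max_Jg$, we have $R^2>2T(1+T\bar g)$, $\bar n>\bar g/\min_{J^2}\Co$ and
\[
\partial_x^2\big[g(x)-n\,\Co(x,x')\big]\le T^{-2}\qquad(x,x'\in J,\ 0\le n\le\bar n).
\]
\end{hyp}

No individual will leave $J$, so the values of the coefficients elsewhere do not matter. A \emph{path} is a $J$-valued $H^1$ function $\varphi$ with $\varphi(0)=0$. Given a function $z$, set
\begin{equation}\label{e:S}
S_t(\varphi)=1+\int_0^t\Big(f(\varphi(t');z(t'))-\tfrac12\dot\varphi(t')^2\Big)dt'.
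\end{equation}
The path is \emph{admissible} on $[0,t]$ if $S_{t'}(\varphi)\ge0$ for all $t'\le t$, and \emph{strictly admissible} if these inequalities are strict. About $K^{S_t(\varphi)}$ lineages follow a strictly admissible path. Admissible paths stay in the interior of $J$. Since $\int_0^th^2\le\frac12T^2\int_0^t\dot h^2$ when $h(0)=0$, the second variation of $S_t$ is at most $-\frac12\int_0^t\dot h^2$, provided that $z$ takes values in $J$ and $\widehat n_z\ge0$. So $S_t$ is strongly concave.

\begin{defi}
A \emph{resident path} is a continuous $z:[0,T]\to J$ with $\widehat n_{z(t)}>0$ such that, for every $t$, the maximum of $S_t$ over paths admissible on $[0,t]$ equals $1$ and the maximizer ends at $z(t)$. The maximizer for $t=T$ is the \emph{ancestral path} $\gamma$.
\end{defi}

\begin{prop}\label{p:trait}
Under Assumptions \ref{h:model} and \ref{h:conc} there is at most one resident path, and there is one if $g>0$ on $J$. If it exists, then $X^K_{tL}\to\widehat n_{z(t)}\delta_{z(t)}$, and the ancestral trait at time $tL$ of an individual sampled uniformly at time $TL$ tends to $\gamma(t)$. Both limits hold in probability, uniformly in $t\le T$.
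\end{prop}

The proof is in the appendix. A time $t$ with $S_t(\gamma)=0$ is a \emph{contact time}. By Lemma~\ref{l:KKT} below, $\gamma$ is $C^1$, and $\dot\gamma^2=2f(\gamma;z)>0$ at contact times. Moreover the constraint has a Lagrange multiplier $\lambda$. This is a finite measure without atoms, carried by the contact times, such that
\begin{equation}\label{e:clock0}
m_\gamma(t)\dot\gamma(t)=\int_t^Tm_\gamma\,\partial_1f(\gamma;z)\,dt',\qquad m_\gamma(t)=1+\lambda([t,T]).
\end{equation}
The \emph{clock} is $\Theta(t)=\log(m_\gamma(0)/m_\gamma(t))$. It is continuous and nondecreasing. It increases only at contact times, where it is determined by
\begin{equation}\label{e:clock}
\dot\gamma\,d\Theta=d\dot\gamma+\partial_1f(\gamma;z)\,dt .
\end{equation}

\subsection{Main theorem}

For $0<\theta<1$, normalize by their sum the points of a Poisson process on $(0,\infty)$ with intensity $x^{-1-\theta}dx$. This gives the Poisson--Dirichlet weights $PD(\theta,0)$. Let $\mathsf P_\theta$ be the law of the partition obtained by sampling independently from these weights, and let $\mathsf P_1$ be concentrated on the partition into singletons.

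\begin{defi}[\cite{BS,Pi}]
The Bolthausen--Sznitman coalescent $(\Pi_h)_{h\ge0}$ on $\{1,\dots,n\}$ is the Markov process that starts from singletons and whose blocks are merged, over a time $h$, according to an independent partition of law $\mathsf P_{e^{-h}}$.
\end{defi}

\begin{thm}\label{t:main}
Suppose that Assumptions \ref{h:model} and \ref{h:conc} hold and that the resident path exists, as it does when $b>d$ on $J$. Sample $n$ individuals uniformly at time $TL$. Let $\Pi^K_t$ be their partition according to their ancestors at time $tL$. Then, as $K\to\infty$,
\[
(\Pi^K_t)_{0\le t\le T}\ \Longrightarrow\ \big(\Pi_{\Theta(T)-\Theta(t)}\big)_{0\le t\le T}
\]
in the sense of finite dimensional distributions.
\end{thm}

\begin{rem}
Suppose that $[t,t']$ consists of contact times and that $\dot\gamma>0$ there. With $f_t=f(\gamma(t);z(t))$, equation \eqref{e:clock} reads
\[
\Theta(t')-\Theta(t)=\frac12\log\frac{f_{t'}}{f_t}+\int_t^{t'}\frac{\partial_1f(\gamma;z)}{\sqrt{2f(\gamma;z)}} .
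\]
In \cite{BFMT}, diversity is lost between sweeps at rate $2b(x)/\widehat n_x$, on the time scale $K$. Here it is lost on the time scale $\log K$, at a rate set by the invasion fitness at the tip. Two ecological models with the same invasion fitness have the same limiting genealogy, whatever their equilibrium sizes and turnover rates.
\end{rem}

\begin{rem}
The trait must be one-dimensional for our proof, since lineages have to meet. Assumption~\ref{h:conc} excludes evolutionary branching. We do not treat recombination, or samples taken at several times.
\end{rem}

\subsection{An example with asymmetric competition}

On $J$, let $g(x)=\sigma(2R+x)$ and $\Co(x,x')=1-k(x-x')$, where $\sigma>0$ and $0\le k<1/(2R)$. For any $T$, all our assumptions hold if $R$ is large, and
\[
f(x;z)=(\sigma+k\,\widehat n_z)(x-z).
\]
If $k=0$, put $T_c=3(2\sigma^2)^{-1/3}$. With $z(t)=\sigma t^2/2$, the unconstrained maximizer of $S_T$ is $\sigma(Tt-t^2/2)$, and along it $S_t=1-\sigma^2t(T-t)^2/2$. It is admissible exactly when $T\le T_c$, which identifies $z$ on $[0,T_c]$. For $T>T_c$ the constraint fails at $t=T_c/3$. So the limiting genealogy has no mergers if $T\le T_c$, and $\Theta(T)>0$ if $T>T_c$.

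If $k>0$, adaptation enlarges the population, which in turn strengthens selection. Here $\sigma\le\partial_1f\le3\sigma$ and $z\ge0$. If $\Theta(T)=0$, then \eqref{e:clock0} gives $S_1(\gamma)\le1+9\sigma^2T-\sigma^2(T-1)^2/2$ for $T\ge1$. Hence $\Theta(T)>0$ for large $T$.

\subsection{Corollary: the distribution of the neutral marker}

Give the roots of the limiting forest of Theorem~\ref{t:main} independent markers of law $\pi_0$. Let markers evolve along the branches with generator $b(\gamma(t))\mathcal A$, and call $\mathsf m_n$ the law of the $n$ markers at time $T$.

\begin{cor}\label{c:marker}
Under the assumptions of Theorem~\ref{t:main}, $\pi^K_{TL}$ converges in law to the random probability measure $F_T$ such that $\E[F_T^{\otimes n}]=\mathsf m_n$ for all $n$.
\end{cor}

These are the moments of a generalized Fleming--Viot process \cite{BLG} with mutation, whose resampling is by jumps. If the marker does not mutate, $\pi_0$ is diffuse and $\Theta(T)>0$, then the allele frequencies in $F_T$ have law $PD(e^{-\Theta(T)},0)$. The expected heterozygosity is then $1/(1+\lambda([0,T]))$.

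\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Here is the plan. Over a short evolutionary time the environment can be predicted, and the individuals near the tip form a branching process (Section~\ref{s:front}). We compute the genealogy of artificial samples from this process, called probes (Section~\ref{s:probe}). The true ancestors are chosen by the future of the interacting population, in a way that we do not try to describe. We compare them with probes by switching lineages. A probe on their right shows that they do not merge when the clock is stopped (Section~\ref{s:stop}). A probe on their left crosses them when the clock runs, and can then replace them (Section~\ref{s:run}).

We write ``w.h.p.'' for ``with probability tending to one''. Constants $c,C$ may change from line to line. As explained in the appendix, we may assume that all rates are bounded. We pass to subsequences freely, since the limit does not depend on them. Markers are ignored until the end.

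\subsection{Optimal paths}

\begin{lem}\label{l:KKT}
Let $t_1\le T$, and let either $(\beta,\kappa)=(1,0)$, or $\kappa=1$ and $\beta\ge0$. Then $\beta S_{t_1}(\varphi)+\kappa\varphi(t_1)$ has a unique maximizer $\psi$ among paths admissible on $[0,t_1]$. There is a finite measure $\lambda$ on $\{t:S_t(\psi)=0\}$ such that $m(t)=\beta+\lambda([t,t_1])$ is positive and continuous on $[0,t_1)$, and
\begin{equation}\label{e:EL}
m(t)\dot\psi(t)=\kappa+\int_t^{t_1}m\,\partial_1f(\psi;z)\,dt'.
\end{equation}
For $t<t_1$ and $\varphi$ admissible on $[0,t]$,
\begin{equation}\label{e:supp}
S_t(\varphi)+\dot\psi(t)\varphi(t)\le S_t(\psi)+\dot\psi(t)\psi(t)-\tfrac14\int_0^t(\dot\varphi-\dot\psi)^2 .
\end{equation}
If $t<t_1$ and $S_t(\psi)=0$, then $|\dot\psi(t)|\ge1/(2R)$ and $\dot\psi(t)^2=2f(\psi(t);z(t))$.
\end{lem}

\begin{proof}
A maximizer exists by weak compactness. The problem is concave, and a strictly admissible path exists (see the appendix). By the Lagrange multiplier theorem \cite[\S8.3]{Lu}, there is a measure $\lambda\ge0$ such that every maximizer $\psi$ satisfies $\int S_t(\psi)\lambda(dt)=0$ and maximizes $\beta S_{t_1}+\kappa\varphi(t_1)+\int S_t\,\lambda(dt)$ over all paths. The Euler--Lagrange equation is \eqref{e:EL}. It forces $m>0$ on $[0,t_1)$, so the Lagrangian is strictly concave and $\psi$ is unique.

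Take $\dot\psi$ left-continuous. By \eqref{e:EL}, $\psi$ is a critical point of
\[
m(t)\big(S_t(\varphi)+\dot\psi(t)\varphi(t)\big)+\int_{[0,t)}S_{t'}(\varphi)\lambda(dt').
\]
Strong concavity gives \eqref{e:supp}. Suppose that $S_t(\psi)=0$. Taking $\varphi$ with $S_t(\varphi)=1$ gives $|\dot\psi(t)|\ge1/(2R)$. As $S_\cdot(\psi)$ is minimal at $t$, we have $\dot\psi(t+)^2\le2f\le\dot\psi(t)^2$. But $m\dot\psi$ is continuous and $m$ is nonincreasing. So these are equalities and $\lambda(\{t\})=0$.
\end{proof}

\subsection{Switching lineages}

This subsection concerns the interacting population. Fix times $s<s'$. Consider a realization together with two individuals $i,j$ alive at time $s'$, whose ancestors at time $s$ are distinct and whose lineages meet during $[s,s']$. To \emph{switch} $i$ and $j$ is to exchange the two subtrees that start at the first such meeting. Individuals at time $s'$ are identified by their positions.

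\begin{lem}\label{l:switch}
Switching is an involution that preserves the product of $\P$ with counting measure on pairs $(i,j)$. It exchanges the ancestors of $i$ and $j$ at time $s$. It leaves unchanged the history before $s$, the other families at time $s$, the process $X^K$, and the history after $s'$, including the final sample.
\end{lem}

\begin{proof}
Fix the Ulam--Harris labels of the two individuals that meet. The first meeting after $s$ of their ancestral lineages, if it occurs while both are alive, is a stopping time. At that time they have the same trait, so by the strong Markov property the exchange of their futures preserves $\P$. Sum over the labels and over their descendants $i,j$. The other statements follow from the construction.
\end{proof}

Switchings that involve disjoint pairs of families commute, and can be performed together. Our first application is that lineages rarely merge in crowded places.

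\begin{lem}\label{l:sparse}
Fix $s^-<s\le TL-1$, $y\in\R$ and $k,G\ge1$. For two sampled individuals, the following event has probability at most $CG/k$:
\begin{itemize}
\item their ancestors are distinct at time $s$ and equal at time $s^-$;
\item the common ancestor at time $s^-$ has at most $G$ descendants at time $s+1$;
\item at time $s$ the second lineage is at some $y_2\in[y,y+1]$, and each of $[y-1,y_2]$ and $[y_2,y+2]$ contains at least $k$ other individuals.
\end{itemize}
\end{lem}

\begin{proof}
Consider the $k$ lowest and the $k$ highest individuals in $[y-1,y+2]$ at time $s$. Outside an event of probability $C/k$, at least $ck$ of the former neither reproduce nor die during $[s,s+1]$ and end above $y$, and at least $ck$ of the latter do likewise and end below $y$. The second lineage meets every member of one of these two groups. It can therefore be switched with at least $ck-G$ such individuals $j$ from other families at time $s^-$. After the switch, $j$ belongs to the family at time $s^-$ of the first sampled individual, which still has at most $G$ members at time $s+1$. By Lemma~\ref{l:switch}, the remaining probability is at most $G/(ck-G)$ when $ck>G$.
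\end{proof}

\subsection{The front as a branching process}\label{s:front}

Let $t_*$ be a contact time, $x_*=\gamma(t_*)$ and $p=\dot\gamma(t_*)$. By reflection we assume $p>0$. Put $t_0=t_*-D$, let $t_1$ be $t_*$ or $t_*+D$, and write $s_i=t_iL$. The \emph{front} consists of the descendants of the individuals with trait at least $x_*-\varrho$ at time $s_0$. We take $\varrho$ small and then $D\ll\varrho^2$. The contact times form a compact subset of $(0,T)$, and all smallness conditions below are uniform in $t_*$. The sampled lineages belong to the front w.h.p.

\begin{lem}\label{l:couple}
Let $\omega>0$. If $\varrho$ and $D$ are small, then w.h.p.\ the traits of the front stay within $2\varrho$ of $x_*$ during $[s_0,s_1]$, and the front coincides with a process which, given $\F_{s_0}$, is a branching Brownian motion. Its birth rate $b$ and growth rate $r$, as functions of $(s,y)$, satisfy
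\[
|b-b(x_*)|+|r-p^2/2|\le\omega,\qquad |b_y|+|r_y|\le C/L .
\]
Moreover $Lr_y(tL,xL)\to\partial_1f(x;z(t))$ in probability, uniformly for $|x-x_*|\le2\varrho$ and $t\in[t_0,t_1]$.
\end{lem}

\begin{proof}
By \eqref{e:supp} and Lemma~\ref{l:count}(a), w.h.p.\ the front starts with at most $K^{C\varrho}$ individuals, all within $\varrho$ of $x_*$. By first moment bounds it produces at most $K^{C\varrho}$ individuals, and none moves by more than $\varrho$.

Let $\mu$ solve $\partial_s\mu=\frac1{2L^2}\partial_x^2\mu+r(\cdot,\mu)\mu$ with $\mu_{s_0}=X^K_{s_0}$. Put $\Delta_s=\sup_J|r(\cdot,X^K_s)-r(\cdot,\mu_s)|$. In the next display, expectations are restricted to the event that traits have stayed in $J$ and the mass below $\bar n$. It\^o's formula, applied to the backward linear equation with potential $r(\cdot,\mu)$, gives for bounded $\phi$
\[
\E\langle X^K_s-\mu_s,\phi\rangle^2\le C\|\phi\|_\infty^2\Big(\frac{e^{C(s-s_0)}}K+\int_{s_0}^se^{C(s-s')}\,\E\Delta_{s'}^2\,ds'\Big).
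\]
Take $\phi=\Co(x,\cdot)$ and $\phi=\partial_x\Co(x,\cdot)$, integrate over $x\in J$, and use $H^1(J)\subset L^\infty(J)$. Gronwall's lemma gives $\E\Delta_s^2\le CK^{CD-1}\le K^{-2/3}$.

Now replace $X^K$ by $\mu$ in the death rates of the front, keeping the same noise. Apart from the exceptional events above, a discrepancy has probability at most $LK^{C\varrho-1/3}\to0$. The function $r(\cdot,\mu_s)$ is Lipschitz in $s$ and bounded in $C^2$, so by Proposition~\ref{p:trait} it converges to $f$ in $C^1(J)$, uniformly in time. Finally, compose the rates with a smooth map into $[x_*-3\varrho,x_*+3\varrho]$, of slope at most one, that is the identity within $2\varrho$ of $x_*$.
\end{proof}

We make estimates in the branching process and switchings in the interacting population. The coupling transfers the final events from one to the other. For $\omega$ small, birth rates are at least some $b_-$ and death rates at most some $d_+$, with $b_--d_+\ge p^2/4$. Let $Y_j(s)$ be the positions in the front, and set
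\[
H(s,y)=\sum_{j:\,Y_j(s)\ge y}e^{Y_j(s)-y}.
\]

\begin{lem}\label{l:crowd}
Start the branching process at any time from a configuration on the left of $y$. For every later time $s$ and every $k\ge1$,
\[
\P\big(H(s,y)\ge k,\ \#\{j:|Y_j(s)-y|\le\tfrac12\}<k^c\big)\le Ck^{-c}.
\]
The constants do not depend on $\omega$, $\varrho$ or $D$.
\end{lem}

\begin{proof}
First consider one individual at $y$ at time $s-h$. Call it \emph{good} if it has at least $e^{ch}$ descendants within $\frac12$ of $y$ at time $s$. We claim that it has descendants at time $s$ without being good with probability at most $Ce^{-ch}$.

Let $N$ count its descendants. For a large constant $N_1$, the generator applied to $\ind_{N>0}/(N+N_1)$ is at most $-c$ times this function. So, outside probability $Ce^{-c\eps h}$, after a time $\eps h$ the family is either extinct or has $e^{c\eps h}$ members, all within $C\eps h$ of $y$. The progeny of each member contains a branching Brownian motion with rates $b_-,d_+$. By the Paley--Zygmund inequality, it places $e^{ch}$ individuals in the target interval with probability at least $ch^{-1}e^{-C\eps^2h}$. These trials are independent, and the claim follows for $\eps$ small. Since survival has probability at least $1-d_+/b_-$, the individual is good with probability at least $c$ when $h$ is large.

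Now condition on the stopping line of first hits of $y$. Call a hit \emph{young} if it occurs after time $s-\eps'\log k$, and \emph{old} otherwise. If there are $n$ old hits, the probability that one survives and none is good is at most $n(1-c)^{n-1}Ck^{-c}\le Ck^{-c}$. For $\eps'$ small, a young hit contributes at most $k^{1/8}$ to $H$ on average, and has a descendant in the target interval with probability at least $ck^{-1/8}$. If there are fewer than $\sqrt k$ young hits, their contribution is below $k$ outside probability $k^{-3/8}$. Otherwise the interval contains $k^{1/4}$ individuals outside probability $Ck^{-3/8}$.
\end{proof}

We now define the probes. Fix $\beta\ge0$. At time $s_1$, give each individual of the front the \emph{score} $Y_j+\beta\xi_j$, where the $\xi_j$ are independent and $\P(\xi_j\le h)=\exp(-e^{-h})$. Let $u(s,y,a)$ be the probability that an individual at $(s,y)$ has a descendant with score above $a$. With $\tau=s_1-s$, it solves the KPP equation \cite{McK}
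\[
u_\tau=\tfrac12u_{yy}+ru-bu^2 .
\]
Put $w=-\partial_au>0$, $Z=-\log u$ and $P=u_y/u$.

\begin{lem}\label{l:KPP}
Let $0<\iota<p/4$ and $0\le\beta\le1/(p-\iota/2)$. If $\omega$ and $D$ are small, there is $\delta_0>0$ such that
\begin{equation}\label{e:KPP}
|P-w/u|\le CD,\qquad P^2\le C(1+Z/\tau),\qquad P\ge p-\iota\ \text{ wherever }u\le\delta_0 .
\end{equation}
Here $C$ does not depend on $\iota,\omega,D$ or $\beta$.
\end{lem}

\begin{proof}
We assume $\beta>0$; the case $\beta=0$ follows by a limit. The function $w$ solves the linear equation with potential $r-2bu$. So does $u_y$, with an added source, and $u_y=w$ at $\tau=0$. Hence, for a Brownian motion started at $(s,y)$,
\begin{equation}\label{e:FK}
u_y=w+\E_{s,y}\int_s^{s_1}e^{\int_s^{s'}(r-2bu)}\,(r_y-b_yu)\,u\,ds'.
\end{equation}
Since $u$ solves the linear equation with the larger potential $r-bu$, the last term is at most $C\tau u/L$ in absolute value. This proves the first bound. Also $w\le u/\beta$, so $P$ is bounded and the maximum principle applies to $\Lo=\partial_\tau-\frac12\partial_y^2-P\partial_y$. We have
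\[
\Lo\log u=r-bu-\tfrac12P^2,\qquad \Lo P=r_y-b_yu-buP .
\]
The function $\Psi=\frac14\tau P^2+\log u-(\frac12p^2+1)\tau$ satisfies $\Lo\Psi\le-\frac14P^2+CD|P|+\omega-1\le0$, and $\Psi\le0$ at $\tau=0$. This gives the second bound.

For the third, put $p_1=p-\iota/2$ and choose $\eta\in(0,1)$ with $(1+\eta)p_1^2<p^2$. Consider
\[
\Psi=P+C\tau/L-p_1+\Gamma u^\eta ,
\]
with $\Gamma$ large. At $\tau=0$ we have $P\ge(1-u)/\beta$, so $\Psi\ge0$. Where $\Psi\le0$, we have $|P|\le p_1$ and $u^\eta\le p_1/\Gamma$. There,
\[
\Lo\Psi\ge-bup_1+\Gamma\eta u^\eta\big(r-bu-\tfrac12(1+\eta)p_1^2\big)\ge0 .
\]
Thus $\Psi\ge0$ everywhere, and the third bound follows.
\end{proof}

In particular, for $\delta\le\delta_0$ the set $\{y:u\ge\delta\}$ is a right half-line or is empty. Also $u\le2w/p$ wherever $u\le\delta_0$, if $D$ is small.

We now fix the parameters. Let $\alpha=\min(c_0/2,1/4)$, where $c_0$ is the constant in \eqref{e:cell} below. That constant depends only on the bounds on the rates, on Lemma~\ref{l:crowd} and on the second bound in \eqref{e:KPP}. Choose $\iota$ with $(1+\alpha)(p-\iota)^2>p^2$, and then $\omega$, $\varrho$ and $D$ small.

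Given a level $a$, an individual is \emph{selected} if it has a descendant with score above $a$. A \emph{fork} is a birth that produces two selected individuals. Given a small $\delta$, an individual is \emph{hot} at time $s$ if $u(s,Y_j(s),a)\ge\delta$. It is \emph{cold} if its lineage has not been hot since the starting time under consideration.

\begin{lem}\label{l:cold}
Consider times before $s_1-2$, and let $\delta$ be small.

(i) A hot individual produces a fork within one unit of time with probability at least $c\delta^2$.

(ii) Start from a configuration with no hot individual and $\sum_ju\le\Lambda$. Then $\E\sum_{\rm cold}u\le2\Lambda$ at all times, and $e_s=\E\sum_{\rm cold}u(s,Y_j(s),a)^{1+\alpha}$ satisfies
\[
\int e_s\,ds+\sum_{s\in\mathbb N}e_s\le C\Lambda\delta^\alpha .
\]
The mean number of forks of cold individuals is at most $C\Lambda\delta$.
\end{lem}

\begin{proof}
(i) We have $\E\,u(s+1,y+B_1,a)\ge c\,u(s,y,a)$. Require exactly one birth and no death during $[s,s+1]$, and apply Jensen's inequality at the birth time.

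(ii) Let $\mathcal D=\partial_s+\frac12\partial_y^2+r$. Then $\mathcal Du=bu^2$ and, where $u\le\delta$,
\[
\mathcal Du^{1+\alpha}=u^{1+\alpha}\Big(\alpha\big(\tfrac12(1+\alpha)P^2-r\big)+(1+\alpha)bu\Big)\ge c\,u^{1+\alpha}.
\]
Stop lineages when they become hot, or at time $s_1-1$. With $I=\int e_sds$, Dynkin's formula gives
\[
cI\le\E\sum_{\rm stopped}u^{1+\alpha}\le\delta^\alpha\,\E\sum_{\rm stopped}u\le\delta^\alpha(\Lambda+C\delta^{1-\alpha}I).
\]
This bounds $I$ and $\E\sum u$. By the submartingale property, $e_s$ is at most $\int_s^{s+1}e_{s'}ds'$ plus the mean of $\sum u^{1+\alpha}$ over the lineages stopped during $[s,s+1]$. This bounds the sum. Finally, forks occur at rate $bu^2\le C\delta^{1-\alpha}u^{1+\alpha}$.
\end{proof}

\subsection{The genealogy of a probe}\label{s:probe}

Let $\beta$ be as in Lemma~\ref{l:KPP}, and let $\psi,m$ be given by Lemma~\ref{l:KKT} with $\kappa=1$. We assume $\psi(t_0)>x_*-\varrho$, as will be the case for our two probes. Let $a^*$ be the best score and $Y$ the lineage that attains it. If $\beta>0$, the winner is sampled with probability proportional to $e^{Y_j/\beta}$. If $\beta=0$, it is the rightmost individual. In both cases Lemma~\ref{l:count} shows that $Y(tL)/L\to\psi(t)$ uniformly in probability.

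Given $\F_s$, the joint law of $a^*$ and the winner's ancestor $j$ is
\begin{equation}\label{e:dens}
w_j(a)\prod_{i\ne j}(1-u_i(a))\,da,
\end{equation}
where $u_j(a)=u(s,Y_j(s),a)$, and likewise for $w_j$. In the many-to-one formula, side branches appear at rate $2b$ and must have no score above $a^*$. This produces the potential $r-2bu$. Therefore, given $\F_{s_0}$, $a^*$ and $Y(s_0)$, the process $Y$ is the Doob transform $dY=(w_y/w)ds+dB$. Let $(\G_s)$ be the corresponding filtration. In the next proposition, all functions are evaluated at $(s,Y(s),a^*)$, and $M=u/w$.

\begin{prop}\label{p:GG}
Along a subsequence, for almost every $t\in(t_0,t_1)$, we have $u\to0$ and $M\to m(t)$ in probability at time $tL$. Moreover $\dot\psi\ge p/2$ on $(t_0,t_1)$.
\end{prop}

We call such times $t$ \emph{generic}.

\begin{proof}
Put $A_s=\int_{s_0}^sbu$, $\chi=P-w_y/w$ and $Q=PM$. It\^o's formula and \eqref{e:FK} give
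\begin{equation}\label{e:GG}
d\log M=\chi\,dB-\tfrac12\chi^2ds-dA,\qquad Q_s=1+\E\Big[\int_s^{s_1}(r_y-b_yu)M\,ds'\,\Big|\,\G_s\Big].
\end{equation}
In particular $e^AM$ is a positive local martingale.

\emph{Step 1: tightness.} We work on $[s_0,s_1-hL]$ for a fixed $h>0$. W.h.p.\ $|a^*|+\sup|Y|\le CL$. A single lineage without births or deaths then shows that $Z\le C_h\tau$. By \eqref{e:KPP}, $|P|\le C_h$ and $M\ge c_h$.

By \eqref{e:dens}, $\E[M_{s_0};|a^*|\le CL]\le2CL$. The maximal inequality gives $\sup e^AM\le L^2$ w.h.p., and so $A\le3\log L$. Hence w.h.p.\ $Y$ enters $\{u\le\delta_0\}$ at a stopping time $\sigma\le s_0+\log^2L$, and $M_\sigma\le2/p$. After $\sigma$, the exponential local martingale $e^{A-A_\sigma}M$ has a tight supremum and is bounded below. It follows that $\sup_{s\ge\sigma}M$, $A-A_\sigma$ and $\int_\sigma\chi^2ds$ are tight. In particular $u\to0$ in $dt\otimes\P$-measure.

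\emph{Step 2: $P$ tends to $\dot\psi$.} Since $dY=(P-\chi)ds+dB$, the average of $P$ over $[tL,(t+h')L]$ tends to the average of $\dot\psi$ over $[t,t+h']$. Start at $\sigma$, and stop when $M$, $1/M$ or $|P|$ exceeds a large constant. Then $M$ is a bounded supermartingale, and $Q$ is a bounded semimartingale with drift $O(1/L)$. By orthogonality of martingale increments,
\[
\E\int\big(|M_{(t+h')L}-M_{tL}|^2+|Q_{(t+h')L}-Q_{tL}|^2\big)dt\le Ch'.
\]
So $P=Q/M$ is close to its moving average, uniformly in $K$. Thus $P_{tL}\to\dot\psi(t)$ in $dt\otimes\P$-measure, and $\dot\psi\ge p-\iota$ by \eqref{e:KPP}. Pass to a subsequence along which the limits of $u$ and $P$ hold in probability for almost every $t$.

\emph{Step 3: identification.} Let $\widetilde M=M\wedge(2/p)$, which equals $M$ when $u\le\delta_0$. By \eqref{e:GG}, $\E[\int_s^{s_1}buM\,|\,\G_s]\le M_s$. In the formula for $Q_s$ we may therefore drop $b_yu$ and replace $M$ by $\widetilde M$, with an error $O(M_s/L)$. For almost every $t$ we obtain
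\[
\dot\psi(t)\widetilde M_{tL}=1+\E\Big[\int_t^{t_1}\partial_1f(\psi;z)\,\widetilde M_{t'L}\,dt'\,\Big|\,\G_{tL}\Big]+o(1).
\]
The error tends to zero in probability, and in $L^1$ because all other terms are bounded. Subtract \eqref{e:EL}. The bounded function $\epsilon(t)=\limsup_K\E|\widetilde M_{tL}-m(t)|$ satisfies $\epsilon(t)\le C\int_t^{t_1}\epsilon$, so it vanishes almost everywhere.
\end{proof}

Let $\Phi_t(a)=\P(a^*\le a\,|\,\F_{tL})=\prod_j(1-u_j(a))$. For $\Lambda>0$, define $a_t(\Lambda)$ by $\Phi_t(a_t(\Lambda))=e^{-\Lambda}$; it exists w.h.p. We denote by $U$ an independent uniform variable on $[0,1]$.

\begin{cor}\label{c:probe}
Let $t<t'$ be generic.

(i) In probability, $\max_ju_j(a_t(\Lambda))\to0$ and $\sum_ju_j(a_t(\Lambda)+h)\to\Lambda e^{-h/m(t)}$, uniformly in $h\ge0$.

(ii) Let $a-U$ be $\F_{tL}$-measurable. On $\{a\ge a_t(\Lambda)\}$, the conditional mean, given $\F_{tL}$ and $a$, of the number of families at time $tL$ that contain a fork before time $t'L$ is at most $\Lambda(1-m(t')/m(t))+o_\P(1)$.

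(iii) Suppose that $\beta>0$ and $m=\beta$ near $t_1$, and put $\theta=\beta/m$. Let $\Xi_t$ be the partition of the $n$ individuals with the best scores according to their ancestors at time $tL$. Its conditional law given $\F_{tL}$ tends to $\mathsf P_{\theta(t)}$ in probability. This holds for every $t\in(t_0,t_1)$, generic or not.
\end{cor}

\begin{proof}
(i) Write $a_0=a_t(\Lambda)$. Call $(j,a)$ bad if $u_j(a)\ge\eps$ or $|u_j(a)/w_j(a)-m(t)|\ge\eps$. For $a\ge a_0$ the product in \eqref{e:dens} is at least $e^{-\Lambda}$. Hence
\[
\sum_j\int_{a_0}^\infty w_j\ind_{\rm bad}\,da\to0\quad\text{in probability}.
\]
As $\int_{a_0}^\infty w_j\ind_{u_j\ge\eps}\,da=(u_j(a_0)-\eps)_+$, we get $\max_ju_j(a_0)\to0$ and $\sum_ju_j(a_0)\to\Lambda$. Then $u_j\le2w_j/p$, and so $\sum_j\int_{a_0}^\infty|u_j-m(t)w_j|\,da\to0$. Integrating this approximate differential equation proves (i).

(ii) The probability that $j$ has exactly one selected descendant at time $t'L$ is
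\[
\E_{tL,Y_j}\big[e^{\int(r-2bu)}u(t'L,B_{t'L},a)\big]=w_j(a)\,\E[M_{t'L}\,|\,\F_{tL},j,a^*=a].
\]
Declare $(j,a)$ bad also when the last expectation is below $m(t')-\eps$. By Proposition~\ref{p:GG}, the bad pairs still have vanishing mass for $w_j\,da$, hence for $u_j\,da$. The level has conditional density at most $1$, so they may be neglected. For every other pair, a fork has probability at most $u_j(1-m(t')/m(t)+C\eps)$.

(iii) Let $V_j$ be the sum of $e^{(Y_i(s_1)-a_0)/\beta}$ over the family of $j$. Given $\F_{tL}$ these variables are independent, and $1-\E e^{-\ell V_j}=u_j(a_0-\beta\log\ell)$. By (i) they form a null array, and the Laplace transform of their sum tends to $\exp(-\Lambda\ell^{\theta(t)})$ for $0<\ell\le1$. We apply the convergence criterion for null arrays \cite[Ch.~15]{Ka}. If $\theta(t)<1$, the $V_j$ converge, jointly with their sum, to the jumps of a stable subordinator. If $\theta(t)=1$, their sum tends to $\Lambda$ and their maximum to $0$.

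The second case occurs near $t_1$, so no individual carries a positive fraction of the total weight. The $n$ best scores are a weighted sample without replacement, and can thus be coupled w.h.p.\ with an independent sample. This proves (iii) at generic times. If $t^-<t^+$ are generic, then $\P(\Xi_{t^-}\ne\Xi_{t^+})\le n^2(\theta(t^+)-\theta(t^-))+o(1)$. Continuity of $\theta$ gives the result at all times.
\end{proof}

\subsection{No coalescence while the clock is stopped}\label{s:stop}

\begin{prop}\label{p:stop}
Let $I\subset[0,T]$ be a closed interval, possibly a point, on which $\Theta$ is constant. Then
\[
\lim_{h\to0}\limsup_{K\to\infty}\P(\text{two sampled lineages separate within distance $hL$ of $LI$})=0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: times without contact.} Let $0<t<T$ and $S_t(\gamma)>0$. Convex combination and smoothing approximate $\gamma$ by smooth strictly admissible paths. By Lemma~\ref{l:count}(b), for small $h$ there are w.h.p.\ $K^{3S_t(\gamma)/4}$ individuals with trait within $Ch$ of $\gamma(t)$ at time $(t-h)L$. Each reaches a given unit interval within $hL$ of $\gamma(t)L$ at time $tL$, with no birth or death, with probability at least $K^{-Ch}$. So w.h.p.\ all these intervals contain $K^{S_t(\gamma)/2}$ individuals. By comparison with Yule processes, no family exceeds the size $K^{Ch'}$ within a time $h'L+1$. Lemma~\ref{l:sparse} excludes a separation during $[(t-h')_+L,tL]$ for $h'=cS_t(\gamma)$. Near $T$, the bound on family sizes suffices, because the sample is uniform. Thus every time that is not a contact time has a neighbourhood in which w.h.p.\ no separation occurs.

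By compactness it remains to treat $I=[t_*,t_{**}]$, where both endpoints are contact times and $t_{**}-t_*\le D/2$.

\emph{Step 2: the right probe.} Take $t_1=t_*+D$ and $\beta=0$. Then $\psi(t_1)\ge\gamma(t_1)$, while $\psi(t_{**})\le\gamma(t_{**})$ by \eqref{e:supp} for $\gamma$. So the two paths meet at some $t\in[t_{**},t_1]$, and there $S_t(\psi)\le S_t(\gamma)$ by \eqref{e:supp}. Following $\gamma$ until $t$ and then $\psi$ gives a maximizer. By uniqueness, $\psi=\gamma$ on $[0,t_{**}]$. By \eqref{e:EL}, $m$ is proportional to $m_\gamma$ on $[t_0,t_{**}]$, and is therefore constant on $I$.

Choose generic $t^-<t_*$ and $t^+>t_{**}$ close to $I$, so that $\eps=1-m(t^+)/m(t^-)$ is as small as we wish. Let $W$ be the set of integers within $2hL$ of $LI$. Since $S_{t^-}(\gamma)=o(t_*-t^-)$, inequality \eqref{e:supp} keeps all admissible paths a positive distance below $\gamma(t_*)$ at time $t^-$. So for $h$ small, w.h.p.\ the sampled lineages are, during $W$, far to the right of all individuals alive at time $t^-L$. Also $W\subset(t^-L+1,t^+L-2)$.

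Set $a=a_{t^-}(\Lambda)+U$, and condition on $\F_{t^-L}$ and $a$. Let $E$ be the event that between $3$ and $N$ individuals are selected at time $t^-L$, that no fork occurs during $[t^-L,t^+L]$, and that nobody is hot during $[t^-L,t^+L-1]$. By Corollary~\ref{c:probe} and Lemma~\ref{l:cold}(i),
\[
\P(E^c)\le\eta(\Lambda,N)+C\Lambda\delta^{-2}\eps+o(1).
\]
Here $\eta(\Lambda,N)$ bounds Poisson tails, and is small if first $\Lambda$ and then $N$ is large.

\emph{Step 3: selected individuals are deep.} For $s\in W$, call $j$ \emph{deep} if $u_j^{2\alpha}<e_s$ and at least $u_j^{-1/2}$ individuals of the front lie in $[Y_j(s),\infty)$. The mean number of cold selected individuals with $u_j^{2\alpha}\ge e_s$ is at most $\sqrt{e_s}$. By independence, two of them lie in distinct families at time $t^-L$ with probability at most $e_s$. The mean number of selected individuals that fail only the second condition is at most
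\[
\sum_{k\ge1}\min\big(e_s^{1/(2\alpha)},k^{-2}\big)\le Ce_s .
\]
By Lemma~\ref{l:cold}, outside an event of probability $C\Lambda\delta^\alpha$, the following holds on $E$: at each $s\in W$, all selected individuals but at most one are deep.

\emph{Step 4: no separation behind a deep individual.} Let $B_s$ be the event that the two sampled lineages are distinct at time $s$ and equal at time $s-1$. Suppose that $B_s\cap E$ occurs and that at time $s$ one of them is at $y_2\le Y_j(s)$, with $j$ deep. Let $y=\lfloor y_2\rfloor$. Then $u(s,y,a)^{2\alpha}<e_s$.

Put $\tau_0=(t_1-t^+)L$ and $\zeta=Z(s,y,a)\wedge\tau_0$. By \eqref{e:KPP}, $Z\wedge\tau_0$ is Lipschitz in $y$. Therefore
\[
\log H(s,y_2)\ge\tfrac12Z(s,Y_j(s),a)+Y_j(s)-y_2\ge c\zeta-C .
\]
The same bound holds for $H(s,y-\frac12)$. Moreover, either $[y_2,y+\frac32]$ contains $ce^{c\zeta}$ individuals or $H(s,y+\frac32)\ge ce^{c\zeta}$. Apply Lemma~\ref{l:crowd} at $y-\frac12$ and $y+\frac32$. For fixed $(s,y)$, outside probability $Ce^{-c\zeta}$, both $[y-1,y_2]$ and $[y_2,y+2]$ contain $e^{c\zeta}$ individuals.

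We next bound the size of the family. An individual at $(s-1,y')$ has a descendant in $[y,y+1]$ at time $s$, and more than $\zeta^2$ descendants at time $s+1$, with probability at most
\[
Ce^{-c\zeta^2}\,\P(y'+B_1\in[y,y+1])\le Ce^{-c\zeta^2}\,u(s-1,y',a)/u(s,y,a),
\]
by comparison with a Yule process. If $\zeta<\tau_0$, the sum over cold individuals has mean at most $C\Lambda e^{\zeta-c\zeta^2}$. If $\zeta=\tau_0$, we use the bound $CKe^{-c\zeta^2}$. Lemma~\ref{l:sparse} with $G=\zeta^2$ now shows that the event considered has, for fixed $(s,y)$, probability at most
\begin{equation}\label{e:cell}
C_\Lambda e^{-c_0\zeta}.
\end{equation}
There are $O(L)$ possible values of $y$, and $Z$ has slope at most $-p/2$ there. Since $2\alpha\le c_0$, the sum over $y$ is at most $C_\Lambda e_s+o(1/L)$. The sum over $s$ is at most $C_\Lambda\delta^\alpha+o(1)$.

\emph{Step 5: switching.} We are left with the event $B'_s\subset B_s$ on which at most $N$ individuals are selected at time $s$, and two of them lie strictly to the left of both sampled lineages. Take each sampled lineage whose ancestor at time $s$ is not selected. Pair it with one of these two individuals, using distinct partners. It ends below $a$ at time $s_1$, so it meets the lineage of its partner's rightmost descendant. Switch the two on $[s,s_1]$.

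In the new configuration there is a fork during $[s-1,s]$, and at most $N+2$ individuals are selected at time $s$. Each descendant used in a switch is still the rightmost descendant of one of them. So a configuration has at most $(N+3)^2$ preimages. The number of selected individuals increases at each fork, so a configuration arises for at most $N+2$ values of $s$. By Lemma~\ref{l:switch},
\[
\sum_{s\in W}\P(B'_s)\le(N+3)^3\,\P(\text{a fork during }[t^-L,t^+L])\le(N+3)^3\Lambda\eps+o(1).
\]
Choosing successively $\Lambda$, $N$, $\delta$ and $\eps$ makes all the error terms small.
\end{proof}

\subsection{Replacement of the sample by a probe}\label{s:run}

Suppose now that $\Theta(t)<\Theta(t_1)$ for all $t<t_1$, where $t_1>0$. Then $t_1$ is a contact time, and we take $t_*=t_1$. Let $i_1,\dots,i_{n'}$ be the distinct ancestors of the sample at time $s_1$, ordered by their first sampled descendant. Let $j_1,j_2,\dots$ be the individuals of the front in decreasing order of score.

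\begin{prop}\label{p:run}
Let $t\in(t_0,t_1)$ and $\eps>0$. There is $\beta$ such that Corollary~\ref{c:probe}(iii) applies, $|\theta(t)-e^{\Theta(t)-\Theta(t_1)}|\le\eps$, and the following holds. Consider the joint law of the history before $tL$, the genealogy of the sample after $s_1$, and the partition of $i_1,\dots,i_{n'}$ according to their ancestors at time $tL$. Replacing this partition by the restriction of $\Xi_t$ to $\{1,\dots,n'\}$ changes the law by at most $\eps+o(1)$ in total variation.
\end{prop}

\begin{proof}
\emph{Step 1: the left probe.} Take $\beta$ slightly above $1/p$. The optimality of $\psi$ and \eqref{e:supp} for $\gamma$ give
\[
\tfrac14\int_0^{t_1}(\dot\psi-\dot\gamma)^2\le(p-1/\beta)\big(\gamma(t_1)-\psi(t_1)\big).
\]
By \eqref{e:EL}, $\dot\psi(t_1-)\le1/\beta<p$, so $\psi\ne\gamma$. Hence $\psi(t_1)<\gamma(t_1)$. Optimality then forces $S_{t_1}(\psi)>0$, so $m=\beta$ near $t_1$. As $\beta\downarrow1/p$, we have $\psi\to\gamma$ in $H^1$. Equation \eqref{e:EL} gives $m\dot\psi=\exp\int_\cdot^{t_1}\partial_1f/\dot\psi$, with $\dot\psi\ge p/2$. So $\theta\to e^{\Theta-\Theta(t_1)}$ in measure on $(t_0,t_1)$, and pointwise by monotonicity.

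Given $\eps'>0$, we can thus choose $\beta$ and a generic $t'\in(t,t_1)$ such that $1-\eps'<\theta(t')<1$. By Proposition~\ref{p:stop}, we can also arrange that the $i_e$ have distinct ancestors at time $t'L$ outside probability $\eps'+o(1)$. The largest normalized weight of a family at time $t'L$ has mean at most $\sqrt{\eps'}+o(1)$, and the $\xi_j$ are independent of the population. Hence the $2n'$ individuals $i_e,j_e$ have distinct ancestors at time $t'L$, outside probability $C_n\sqrt{\eps'}+o(1)$.

We show that on this event the lineages of $i_e$ and $j_e$ meet during $[t'L,s_1]$ w.h.p. Fix a generic $t''\in(t',t_1)$ with $\theta(t'')=1$, and set $a=a_{t'}(\Lambda)+U$.

\emph{Step 2: the lineage of $j_e$ becomes hot.} The $PD(\theta(t'),0)$ weights sum to one. So for $N$ large, with probability close to one, another of $j_1,\dots,j_N$ has the same ancestor as $j_e$ at time $t'L$. Their ancestors at time $t''L$ are distinct w.h.p. For $\Lambda$ large, all $N$ scores exceed $a$ with probability close to one. The lineage of $j_e$ then has a fork during $[t'L,t''L]$. By Lemma~\ref{l:cold}(ii), outside probability $C\Lambda\delta$ it is hot at some time in this interval.

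\emph{Step 3: two families are never hot together.} Fix $\Lambda$ and $\delta$. Take a grid of generic times $t'=t^0<\dots<t^k=t''<t^{k+1}<t_1$.

For $h$ large, $\P(a^*>a+h)$ is small by Corollary~\ref{c:probe}(i). By Doob's inequality, with probability close to one uniformly in the grid, $\Phi_{t^i}(a+h)\ge\frac12$ for all $i$. Put $\Lambda'=e^{h/\beta}$. Since $m\ge\beta$, Corollary~\ref{c:probe}(i) gives $\Phi_{t^i}(a_{t^i}(\Lambda')+h)\le e^{-1}+o_\P(1)$. So $a\ge a_{t^i}(\Lambda')$ for all $i$, with probability close to one.

We now use Corollary~\ref{c:probe}(ii) and the independence of families. The probability that this event occurs and that, for some $i$, two families at time $t^iL$ both fork before $t^{i+2}L$ is at most
\[
\sum_i\Lambda'^2\big(1-m(t^{i+2})/m(t^i)\big)^2+o(1).
\]
The sum tends to zero with the mesh, since $m$ is continuous and monotone. Thus w.h.p.\ no two families at time $t'L$ fork within one unit of time of each other before $t''L+1$. Consider the first time at which two such families both have a hot member. By Lemma~\ref{l:cold}(i), both then fork within one unit of time with probability at least $c\delta^4$. So w.h.p.\ there is no such time before $t''L$.

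\emph{Step 4: switching.} When the lineage of $j_e$ is hot, that of $i_e$ is not, and therefore lies on its left. At time $s_1$ the order is reversed w.h.p., since $\psi(t_1)<\gamma(t_1)$. So they meet. The event that the $2n'$ ancestors are distinct and all $n'$ pairs meet is invariant under the simultaneous switching of these pairs on $[t'L,s_1]$. Scores stay attached to positions at time $s_1$. Lemma~\ref{l:switch} concludes the proof.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take a subdivision of $[0,T]$ with mesh below $D$ that contains the times of interest. If $\Theta$ is constant on a cell $[t,\bar t]$, then w.h.p.\ no merger occurs in it, by Proposition~\ref{p:stop}. Otherwise let $t_1$ be the first time at which $\Theta$ reaches $\Theta(\bar t)$. W.h.p.\ no merger occurs during $[t_1L,\bar tL]$, and Proposition~\ref{p:run} applies to $[t,t_1]$.

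Use independent variables $\xi_j$ for different cells. Starting with the earliest cell, replace the partition that merges the ancestors of the sample by the partition $\Xi$ of the probe. This is legitimate at each stage. The probe partitions of earlier cells depend only on the earlier history and on their own $\xi_j$, and the true partitions of later cells depend only on the later genealogy.

By Corollary~\ref{c:probe}(iii) and successive conditioning, the probe partitions are asymptotically independent. Their limit laws are $\mathsf P_\theta$, with $\theta$ within $\eps$ of $e^{\Theta(t)-\Theta(\bar t)}$. As $\eps\to0$, their successive coagulations give the finite dimensional distributions of $\Pi_{\Theta(T)-\Theta(\cdot)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:marker}]
In formula \eqref{e:m21} below we may also record the times at which the lineage passes to a newborn. Given the Brownian path, they form a Poisson process of rate $b$. Their counting function deviates from its compensator by $\eps L$ with probability at most $K^{-c}$. The proof of Lemma~\ref{l:count}(a) then shows that w.h.p.\ at most $K^{1-c/2}$ individuals at time $TL$ have such a deviation. So a sampled lineage passes to a newborn $L\int_0^tb(\gamma)+o_\P(L)$ times before $tL$, uniformly in $t$.

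By the Trotter--Kurtz theorem \cite[Thm.~1.6.5]{EK}, $(I+q_K(G_K-I))^{\lfloor hL\rfloor}\phi\to e^{h\mathcal A}\phi$ for continuous $\phi$, locally uniformly in $h$. Theorem~\ref{t:main} gives the joint convergence of the pairwise separation times and of the initial partition. Hence the law of $n$ sampled markers tends to $\mathsf m_n$. As $\mathcal U$ is compact, the corollary follows.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{BBS} J. Berestycki, N. Berestycki, J. Schweinsberg. The genealogy of branching Brownian motion with absorption. \emph{Ann. Probab.} 41 (2013).
\bibitem{BBHHR} J. Berestycki, \'E. Brunet, J. W. Harris, S. C. Harris, M. I. Roberts. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. \emph{Stoch. Proc. Appl.} 125 (2015).
\bibitem{BLG} J. Bertoin, J.-F. Le Gall. Stochastic flows associated to coalescent processes. \emph{Probab. Theory Relat. Fields} 126 (2003).
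\bibitem{BFMT} S. Billiard, R. Ferri\`ere, S. M\'el\'eard, V. C. Tran. Stochastic dynamics of adaptive trait and neutral marker driven by eco-evolutionary feedbacks. \emph{J. Math. Biol.} 71 (2015).
\bibitem{BS} E. Bolthausen, A.-S. Sznitman. On Ruelle's probability cascades and an abstract cavity method. \emph{Comm. Math. Phys.} 197 (1998).
\bibitem{BK} A. Bovier, I. Kurkova. Derrida's generalized random energy models 2: models with continuous hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Stat.} 40 (2004).
\bibitem{BDMM} \'E. Brunet, B. Derrida, A. H. Mueller, S. Munier. Effect of selection on ancestry: an exactly soluble case and its phenomenological generalization. \emph{Phys. Rev. E} 76 (2007).
\bibitem{CHMT} V. Calvez, B. Henry, S. M\'el\'eard, V. C. Tran. Dynamics of lineages in adaptation to a gradual environmental change. arXiv:2104.10427.
\bibitem{CMMT1} N. Champagnat, S. M\'el\'eard, S. Mirrahimi, V. C. Tran. Filling the gap between individual-based evolutionary models and Hamilton--Jacobi equations. arXiv:2205.00770.
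\bibitem{CMMT2} N. Champagnat, S. M\'el\'eard, S. Mirrahimi, V. C. Tran. From stochastic individual-based models to free-boundary Hamilton--Jacobi equations. arXiv:2604.06516.
\bibitem{DWF} M. M. Desai, A. M. Walczak, D. S. Fisher. Genetic diversity and the structure of genealogies in rapidly adapting populations. \emph{Genetics} 193 (2013).
\bibitem{DJMP} O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame. The dynamics of adaptation: an illuminating example and a Hamilton--Jacobi approach. \emph{Theor. Popul. Biol.} 67 (2005).
\bibitem{EK} S. N. Ethier, T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{FGP} R. Forien, J. Garnier, F. Patout. Ancestral lineages in mutation-selection equilibria with moving optimum. arXiv:2011.05192.
\bibitem{GG} S. Ghirlanda, F. Guerra. General properties of overlap probability distributions in disordered spin systems. \emph{J. Phys. A} 31 (1998).
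\bibitem{HFOC} R. Hall, R. Forien, M. M. Osmond, V. Calvez. Failure of the fittest: limits on asexual adaptation to changing environments. arXiv:2609.35933.
\bibitem{Ka} O. Kallenberg. \emph{Foundations of Modern Probability}, 2nd ed. Springer, 2002.
\bibitem{KM} S. Karlin, J. McGregor. Coincidence probabilities. \emph{Pacific J. Math.} 9 (1959).
\bibitem{Le} C. Lepers, S. Billiard, M. Porte, S. M\'el\'eard, V. C. Tran. Inference with selection, varying population size and evolving population structure. arXiv:1910.10201.
\bibitem{LMP} A. Lorz, S. Mirrahimi, B. Perthame. Dirac mass dynamics in multidimensional nonlocal parabolic equations. \emph{Comm. Partial Differential Equations} 36 (2011).
\bibitem{Lu} D. G. Luenberger. \emph{Optimization by Vector Space Methods}. Wiley, 1969.
\bibitem{Ma} B. Mallein. Maximal displacement of a branching random walk in time-inhomogeneous environment. \emph{Stoch. Proc. Appl.} 125 (2015).
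\bibitem{McK} H. P. McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{NH} R. A. Neher, O. Hallatschek. Genealogies of rapidly adapting populations. \emph{Proc. Natl. Acad. Sci. USA} 110 (2013).
\bibitem{Pi} J. Pitman. Coalescents with multiple collisions. \emph{Ann. Probab.} 27 (1999).
\bibitem{RS} M. I. Roberts, J. Schweinsberg. A Gaussian particle distribution for branching Brownian motion with an inhomogeneous branching rate. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{Sc} J. Schweinsberg. Rigorous results for a population model with selection II: genealogy of the population. \emph{Electron. J. Probab.} 22 (2017).
\bibitem{Sm} C. Smadi. An eco-evolutionary approach of adaptation and recombination in a large population of varying size. \emph{Stoch. Proc. Appl.} 125 (2015).
\end{thebibliography}}

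\appendix
\section{Limit theorem for the trait distribution}

As long as all traits are in $J$, the total mass has negative drift near $\bar n$. Until it reaches $\bar n$, its martingale part has bracket $O(L/K)$ on $[0,TL]$. The mean number of lineages that reach the boundary of $J$ before $TL$ is at most $CK^{1+\bar gT-R^2/(2T)}\to0$. So w.h.p.\ the mass stays below $\bar n$ and the traits stay in $J$. We may therefore truncate the death rates.

For bounded adapted rates, It\^o's formula gives the many-to-one identity
\begin{equation}\label{e:m21}
\E\sum_{j\text{ alive at }s}\exp\Big(-\int_0^sr\big(Y_j(s')/L,X^K_{s'}\big)ds'\Big)\Psi(Y_j)=N_0\,\E\Psi(B),
\end{equation}
where $Y_j$ is the lineage of $j$ and $\Psi\ge0$ is a functional of paths on $[0,s]$. Define $S^K$ as in \eqref{e:S}, with $r(\cdot,X^K_{tL})$ in place of $f(\cdot;z(t))$. The next lemma is a version, for an adapted environment, of estimates in \cite{BBHHR,CMMT2}. Distances in it are measured in the trait variable.

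\begin{lem}\label{l:count}
Let $\eps>0$. The following statements hold w.h.p., simultaneously for all $t\le T$.

(a) The individuals alive at time $tL$ fall into $K^{o(1)}$ classes. The lineages of each class stay within $\eps$ of a path $\varphi$ such that $S^K_\cdot(\varphi)\ge-\eps$ on $[0,t]$, and the class has at most $K^{S^K_t(\varphi)+\eps}$ members.

(b) Let $\varphi$ be a fixed smooth path. If $S^K_\cdot(\varphi)\ge\eps$ on $[0,t]$, then at least $K^{S^K_t(\varphi)-\eps}$ individuals at time $tL$ have lineages within $\eps$ of $\varphi$.
\end{lem}

\begin{proof}
Let $h\ll\eps'\ll\eps$, with $h$ small enough in terms of $\eps'$.

(a) By a first moment bound, w.h.p.\ no lineage moves by more than $\eps'$ in a time $hL$. Classify lineages by the integer parts of their positions at the multiples of $hL$. This gives polynomially many classes in $L$, each with a polygonal path $\varphi$. Brownian motion follows a given class up to a grid time $t$ with probability at most $K^{-\frac12\int_0^t\dot\varphi^2+o(1)}$. By \eqref{e:m21} and Markov's inequality, w.h.p.\ every class at every grid time has at most $K^{S^K_t(\varphi)+C\eps'}$ members. A nonempty class was nonempty at all earlier grid times, which gives the lower bound on $S^K$. Between grid times, extend $\varphi$ by a constant and use that no family grows beyond $K^{Ch}$.

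(b) Give each lineage the weight
\[
W_j(s)=N_0^{-1}\exp\Big(\int_0^s\dot\varphi(s'/L)\,dY_j-\int_0^s\big(\tfrac12\dot\varphi(s'/L)^2+r\big)ds'\Big),
\]
and freeze it when it leaves the tube of radius $\eps'$ around $\varphi$. The total weight is a martingale started at $1$. By Girsanov's formula, the frozen part has mean $o(1)$. In the tube, integration by parts gives $W_j(tL)=K^{-S^K_t(\varphi)+O(\eps')}$. The bracket grows at rate at most $C\sum W_j^2$, the sum being over unfrozen lineages. Until $S^K$ falls below $\eps$, it thus has mean at most $CLK^{-\eps+C\eps'}\to0$. So the weight in the tube stays close to $1$, which proves (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trait}]
\emph{Uniqueness.} Let two resident paths $z,z'$ agree on $[0,t_0]$, and let $t_0\le t\le t_0+1/(4\|f\|_\infty)$. Let $\varphi,\varphi'$ be their maximizers at time $t$. Each has $S\ge\frac34$ on $[t_0,t]$ in its own environment, and is therefore admissible in the other. Adding the two inequalities given by strong concavity yields
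\[
\int_0^t(\dot\varphi-\dot\varphi')^2\le C\|\varphi-\varphi'\|_\infty\int_{t_0}^t|z-z'|.
\]
Hence $|z(t)-z'(t)|\le C\int_{t_0}^t|z-z'|$. Gronwall's lemma and iteration give $z=z'$. The same argument applies on any shorter time interval.

\emph{Convergence.} Fix a small $c>0$, and let $\sigma_KL$ be the first time at which the mass falls below $c$. By Skorokhod's representation, we may assume that along a subsequence, almost surely, $\sigma_K\wedge T\to\sigma$ and $X^K_{tL}(dx)dt\to X_t(dx)dt$. We may also assume that the conclusions of Lemma~\ref{l:count} hold eventually, for a countable dense family of $(\varphi,\eps)$. Define $S$ with $r(\cdot,X_t)$. It is strongly concave, and $S^K\to S$ uniformly on bounded subsets of $H^1$.

For $t\le\sigma$, Lemma~\ref{l:count}(a), the lower bound on the mass and weak compactness give an admissible path with $S_t\ge1$. Suppose that a strictly admissible path exists on $[0,t]$. By convex combination, such paths are dense among admissible ones. One of them has $S_t\ge\frac12$, and its constant extension stays strictly admissible for a fixed further time. By induction, strictly admissible paths exist on all of $[0,\sigma]$. Lemma~\ref{l:count}(b) and the upper bound on the mass then show that the maximum of $S_t$ equals $1$.

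Let $\gamma^t$ be the unique maximizer and $z(t)=\gamma^t(t)$. Suppose that $t_k\to t$, and that paths $\varphi_k$ satisfy $S(\varphi_k)\ge-o(1)$ on $[0,t_k]$ and $S_{t_k}(\varphi_k)\ge1-o(1)$. By compactness and uniqueness they converge uniformly to $\gamma^t$. So $z$ is continuous. By Lemma~\ref{l:count}(a), all but $o(K)$ lineages at time $tL$ are close to $\gamma^{t\wedge\sigma}$, uniformly in $t\le\sigma_K\wedge T$.

The mass $n$ therefore has drift $\Co(z,z)\,n\,(\widehat n_z-n)+o(1)$ in real time, and a vanishing martingale part. Since $n\ge c$ and $z$ varies on the slow time scale, $n-\widehat n_z\to0$ uniformly up to time $(\sigma_K\wedge T)L$. Hence $r(\cdot,X_t)=f(\cdot;z(t))$, and $z$ is a resident path on $[0,\sigma]$.

If $\sigma_K\le T$ infinitely often, then $\widehat n_{z(\sigma)}=c$. For small $c$ this is impossible if $g>0$ on $J$. By uniqueness, it is also impossible if a resident path exists on $[0,T]$. In both cases $\sigma=T$, and the limit is the unique resident path. This proves all the assertions.
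\end{proof}

\end{document}
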